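\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\gs}{\sigma}
\newcommand{\gG}{\Gamma}
\newcommand{\gD}{\Delta}
\newcommand{\gl}{\lambda}
\newcommand{\N}{\nabla}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A continuity method for $\sigma_2$-Yamabe uniqueness]{Uniqueness for the \texorpdfstring{$\gs_2$}{sigma2}-Yamabe problem by a continuity method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Gursky--Streets uniqueness theorem for the $\gs_2$-Yamabe problem on four-manifolds. In place of their degenerate geodesic equation we use a path of elliptic equations on the manifold itself, along which a monotone energy rules out blow-up.
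\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(M^4,g)$ be a closed, connected Riemannian four-manifold, and let
\begin{align*}
A = \tfrac12 \big( \Ric - \tfrac16 R g \big)
\end{align*}
be its Schouten tensor. Write $\gs_k(g^{-1}A)$ for the $k$-th elementary symmetric function of the eigenvalues of $A$. We call $g$ \emph{admissible} if at every point $A$ lies in the cone $\gG_2^+ = \{\gs_1 > 0,\ \gs_2 > 0\}$, and we denote by $\mathcal C^+([g])$ the set of admissible metrics conformal to $g$. The \emph{$\gs_2$-Yamabe problem} asks for a smooth metric $g_u = e^{-2u}g$ whose Schouten tensor $A_u$ satisfies
\begin{align} \label{yamabe}
\gs_2(g_u^{-1}A_u) \equiv \text{const}.
\end{align}
Chang--Gursky--Yang \cite{CGY} showed that a solution exists whenever $\mathcal C^+([g]) \neq \emptyset$. Gursky--Streets \cite[Theorem 1.5]{GS} discovered that it is essentially unique, and the purpose of this paper is to give a simpler proof of their result. We call a metric \emph{round} if it is isometric to a constant multiple of $g_{S^4}$.

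\begin{thm}[Gursky--Streets] \label{unique}
Let $(M^4,g)$ be closed and connected, with $\mathcal C^+([g]) \neq \emptyset$.
\begin{enumerate}
\item If $[g]$ contains no round metric, then up to scaling it contains exactly one solution of \eqref{yamabe}.
\item If $[g]$ contains a round metric, then every solution of \eqref{yamabe} in $[g]$ is round.
\end{enumerate}
\end{thm}

The proof in \cite{GS} joins two solutions by an approximate geodesic for a formal Riemannian metric on $\mathcal C^+$. The geodesic equation is a degenerate fully nonlinear Dirichlet problem on $M \times [0,1]$. It is treated by a two-parameter regularization, with interior and boundary estimates, and the resulting paths are then smoothed by a parabolic flow. He \cite{He} later removed the flow by proving a concavity property of the geodesic operator and uniform $C^{1,1}$ estimates; see also He--Xu--Zhang \cite{HXZ}. Arguments of Obata type are available in special conformal classes. Part (2) of the theorem goes back to Viaclovsky \cite{V1}, and Wu \cite{Wu} has recently treated Einstein classes in dimensions $n \geq 5$.

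\subsection{The continuity path}

Our proof does not use geodesics. Given two solutions, we scale both to have $\gs_2 \equiv 1$, take the first as the background metric $g$, and consider
\begin{align} \label{intropath}
\gs_2(g_u^{-1}A_u) = t + (1-t)e^{4u}, \qquad 0 < t \leq 1.
\end{align}
The function $u = 0$ solves this for every $t$, and the second metric solves it for $t=1$. Assuming the second metric is not round, we follow it as $t$ decreases.

The point of \eqref{intropath} is that its right side is larger than $t$ when $t<1$. By a Poincar\'e inequality of Andrews, this makes the linearized equation invertible. By the same inequality, an energy $J$ which dominates $\int \brs{\N u}^4$ cannot increase as $t$ decreases. This energy bound and one application of the maximum principle give all the estimates we need, so the path continues to every $t > 0$. For small $t$ an integration by parts shows that it coincides with the zero solution. By invertibility it then does so for all $t$, and the two metrics are equal.

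\begin{rmk}
The scheme is modeled on the proof by Bando--Mabuchi \cite{BM} of the uniqueness of K\"ahler--Einstein metrics, in which Aubin's continuity path is followed backwards with the help of a monotone energy. The insight that Andrews' inequality governs the second variation of the $\gs_2$-problem is due to Gursky--Streets \cite{GS}. A family of the same shape as \eqref{intropath} was used for the $Q$-curvature by Lee \cite{Lee}, in an existence proof by degree theory; he also discusses its linearization in connection with Andrews' inequality. The sources of the individual estimates are indicated where they occur.
\end{rmk}

\begin{rmk}
As in \cite{GS} and \cite{He}, the existence of a solution in part (1) is quoted from \cite{CGY}. It is not used in the proof of uniqueness. That proof is given in full, apart from standard elliptic theory (Schauder and Evans--Krylov estimates, and the Green's function of the Laplacian) and Tashiro's classical description of functions whose Hessian is pure trace. In particular, no result of \cite{GS} is assumed, and no blow-up analysis or Liouville theorem is needed.
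\end{rmk}

\subsection{Outline}

Section \ref{bckgrnd} collects elementary facts about $\gs_2$. In \S \ref{pathsec} we prove the Poincar\'e inequality, and deduce the invertibility of the linearization and the monotonicity of $J$. In \S \ref{estsec} we derive the a priori estimates and construct the path. Theorem \ref{unique} is proved in \S \ref{uniquesec}.

\section{Background} \label{bckgrnd}

Unless otherwise indicated, traces, norms, derivatives and the volume form $dV$ refer to $g$. For a symmetric two-tensor $W$ we write
\begin{align*}
\gs_1(W) = \tr W, \qquad \gs_2(W) = \tfrac12 \big( \gs_1(W)^2 - \brs{W}^2 \big), \qquad T_1(W) = \gs_1(W) g - W.
\end{align*}
The derivative of $\gs_2$ at $W$ is $\IP{T_1(W), \cdot\,}$. A function $u$ is called admissible if $g_u$ is.

\subsection{The Schouten tensor}

The metric $g_u = e^{-2u}g$ has volume form $dV_u = e^{-4u}dV$ and Schouten tensor
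\begin{align} \label{Au}
A_u = A + \N^2 u + du \otimes du - \tfrac12 \brs{\N u}^2 g,
\end{align}
and $\gs_2(g_u^{-1}A_u) = e^{4u}\gs_2(A_u)$. The tensor $T_u := T_1(A_u)$ is the same whether it is formed using $g$ or $g_u$. It equals $-\frac12$ times the Einstein tensor of $g_u$, so it is divergence-free with respect to $g_u$. Therefore the operator
\begin{align*}
L_u \phi := \IP{T_u, \N^2_{g_u} \phi}_{g_u}
\end{align*}
is formally self-adjoint with respect to $dV_u$, and
\begin{align*}
B_u(\phi,\psi) := -\int_M \psi L_u \phi \, dV_u = \int_M T_u(\N_{g_u} \phi, \N_{g_u} \psi)\, dV_u = \int_M T_u(\N \phi, \N \psi)\, dV.
\end{align*}

\begin{lemma} \label{variation}
For $u,\phi,\psi \in C^\infty(M)$,
\begin{align*}
\frac{d}{ds}\Big|_{s=0} \gs_2(A_{u+s\phi}) = e^{-4u} L_u \phi, \qquad
\frac{d}{ds}\Big|_{s=0} \int_M \psi\, \gs_2(A_{u+s\phi})\, dV = - B_u(\phi,\psi).
\end{align*}
In particular, $\int_M \gs_2(A_u)\, dV$ is independent of $u$.
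\end{lemma}

\begin{proof}
Formula \eqref{Au} with background $g_u$ gives $A_{u+s\phi} = A_u + s \N^2_{g_u}\phi + O(s^2)$. This proves the first identity, and the second follows by integration. For the last claim take $\psi = 1$.
\end{proof}

\subsection{Properties of \texorpdfstring{$\gs_2$}{sigma2}}

The quadratic form $\gs_2$ has Lorentzian signature, and $\gG_2^+ = \{ \gs_1(W) > \brs{W} \}$ is its forward cone. Hence $\gG_2^+$ is convex, and $T_1(W) > 0$ for $W \in \gG_2^+$. By the reverse triangle inequality $\gs_2^{1/2}$ is concave on $\gG_2^+$, and therefore so is $\log \gs_2$. We need one further inequality, which appears in \cite[\S 3.4]{GS}.

\begin{lemma} \label{algebra}
An admissible metric satisfies $\Ric > 0$ and $T_1(A) \geq 3 \gs_2(A) \Ric^{-1}$.
\end{lemma}

\begin{proof}
Diagonalize $A$, with eigenvalues $\gl_1,\dots,\gl_4$ in any order, and set $\mu = \gl_2+\gl_3+\gl_4$. On the first eigenvector, $T_1(A)$ has eigenvalue $\mu > 0$ and $\Ric = 2A + \gs_1(A) g$ has eigenvalue $3\gl_1 + \mu$. Both claims follow from
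\begin{equation*}
0 < 3\gs_2(A) = 3\gl_1 \mu + 3(\gl_2\gl_3 + \gl_2\gl_4 + \gl_3\gl_4) \leq \mu(3\gl_1 + \mu). \qedhere
\end{equation*}
\end{proof}

\section{The continuity path} \label{pathsec}

In this section we prove the Poincar\'e inequality and draw from it the two properties of \eqref{intropath} on which the argument rests.

\subsection{Andrews' inequality}

The following is Andrews' inequality (see \cite[p.~517]{CLN}), in the form used in \cite{GS}. For the equality case we use a theorem of Tashiro \cite{Tashiro} (see also \cite{Kuhnel}): \emph{if a closed connected manifold $(M^n,g)$, $n \geq 2$, carries a nonconstant function whose Hessian is pointwise a multiple of $g$, then $M$ is a sphere and $g$ is rotationally symmetric; that is, $g = dr^2 + \rho(r)^2 g_{S^{n-1}}$ in geodesic polar coordinates, away from two poles.}

\begin{prop} \label{andrews}
Let $(M^4,g)$ be admissible, and let $\phi \in C^\infty(M)$ satisfy $\phi \not\equiv 0$ and $\int_M \phi\, dV = 0$. Then
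\begin{align*}
\int_M \frac{T_1(A)(\N \phi, \N \phi)}{\gs_2(A)}\, dV \geq 4 \int_M \phi^2\, dV.
\end{align*}
If equality holds and $\gs_2(A) \equiv 1$, then $g$ is round.
\end{prop}

\begin{proof}
Solve $\gD \psi = \phi$, and let $Z = \N^2 \psi - \frac14 \phi g$. Integration by parts and the Bochner formula give
\begin{align*}
\int_M \IP{\N \phi, \N \psi} dV = - \int_M \phi^2\, dV, \qquad
\int_M \Ric(\N \psi, \N \psi)\, dV = \int_M \big( \tfrac34 \phi^2 - \brs{Z}^2 \big)\, dV.
\end{align*}
Hence, with $X = 3 \N \phi + 4 \Ric(\N \psi)$,
\begin{align*}
0 \leq \int_M \Ric^{-1}(X,X)\, dV = \int_M \big( 9 \Ric^{-1}(\N \phi, \N \phi) - 12 \phi^2 - 16 \brs{Z}^2 \big)\, dV.
\end{align*}
Together with Lemma \ref{algebra}, this proves the inequality and shows that equality forces $Z \equiv 0$.

Suppose that $Z \equiv 0$ and $\gs_2(A) \equiv 1$. By Tashiro's theorem, $M = S^4$ and $g = dr^2 + \rho^2 g_{S^3}$, with $\rho(0) = 0$ and $\rho'(0) = 1$. The radial and tangential sectional curvatures are $a = -\rho''/\rho$ and $b = (1-(\rho')^2)/\rho^2$. The eigenvalues of $A$ are $a - \frac b2, \frac b2, \frac b2, \frac b2$, so $1 = \gs_2(A) = \frac32 ab$. Thus
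\begin{align*}
(\rho^4 b^2)' = -4\rho'\rho''\big(1-(\rho')^2\big) = 4\rho^3\rho' ab = \tfrac23 (\rho^4)'.
\end{align*}
Integrating from $r=0$ gives $b^2 = \frac23 = ab$. Since $\Ric > 0$ we conclude that $a = b = \sqrt{2/3}$, so $g$ is round.
\end{proof}

\subsection{The linearized equation}

From here to the end of \S \ref{estsec} we assume that
\begin{align} \label{standing}
g \text{ is admissible and } \gs_2(A) \equiv 1.
\end{align}
For $0 < t \leq 1$, equation \eqref{intropath} can be written as
\begin{align*}
\gs_2(A_u) = t e^{-4u} + 1 - t. \tag{$\star_t$}
\end{align*}
By Lemma \ref{variation} the left side has integral $\int_M dV$, so every solution satisfies
\begin{align} \label{volume}
\int_M (1 - e^{-4u})\, dV = 0.
\end{align}
The equation is elliptic at admissible functions, since $T_u > 0$. Fix $0 < \alpha < 1$. By Schauder theory, admissible solutions of class $C^{2,\alpha}$ are smooth.

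\begin{defn}
An admissible solution $u$ of $(\star_t)$ is \emph{regular} if either $0 < t < 1$, or $t = 1$ and $g_u$ is not round. A \emph{branch} over an interval $I \subset (0,1]$ is a $C^1$ map $I \to C^{2,\alpha}(M)$, $t \mapsto u_t$, such that each $u_t$ is a regular solution of $(\star_t)$. We write $\dot u$ for its derivative in $t$.
\end{defn}

\begin{lemma} \label{stable}
Let $u$ be a regular solution of $(\star_t)$. If $\phi \in C^\infty(M)$ satisfies $\phi \not\equiv 0$ and $\int_M \phi\, dV_u = 0$, then
\begin{align*}
B_u(\phi,\phi) > 4t \int_M \phi^2\, dV_u.
\end{align*}
\end{lemma}

\begin{proof}
Apply Proposition \ref{andrews} to $g_u$. If $t<1$, then $\gs_2(g_u^{-1}A_u) = t + (1-t)e^{4u} > t$ everywhere. If $t = 1$, then $\gs_2(g_u^{-1}A_u) \equiv 1$, and equality is excluded because $g_u$ is not round.
\end{proof}

\begin{prop} \label{open}
Let $v$ be a regular solution of $(\star_\tau)$. Then in a neighborhood of $(\tau,v)$ in $(0,1] \times C^{2,\alpha}(M)$, the pairs $(t,u)$ satisfying $(\star_t)$ form the graph of a branch over a neighborhood of $\tau$ in $(0,1]$. Consequently, two branches over the same interval which agree at one point agree everywhere.
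\end{prop}

\begin{proof}
By Lemma \ref{variation}, the linearization of $(\star_\tau)$ at $v$ is $e^{-4v}(L_v + 4\tau)$. Suppose that $(L_v + 4\tau)\phi = 0$. Integrating against $1$ and against $\phi$ gives $\int_M \phi\, dV_v = 0$ and $B_v(\phi,\phi) = 4\tau \int_M \phi^2\, dV_v$, so $\phi \equiv 0$ by Lemma \ref{stable}. Being elliptic and self-adjoint, $L_v + 4\tau$ is therefore an isomorphism $C^{2,\alpha} \to C^{0,\alpha}$. Since admissibility is an open condition, the implicit function theorem gives the first claim. It follows that the set on which two branches agree is open as well as closed.
\end{proof}

\subsection{The \texorpdfstring{$J$}{J}-functional and monotonicity}

Define
\begin{align*}
J[u] = \int_0^1 \int_M u \big( 1 - \gs_2(A_{su}) \big)\, dV\, ds.
\end{align*}
This is a continuous polynomial on $C^{2,\alpha}(M)$. Up to a constant factor it consists of the derivative terms of the functional of Chang--Yang \cite{CY}, written as a path integral as in Brendle--Viaclovsky \cite{BV}.

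\begin{lemma} \label{Jlemma}
For $u, \phi \in C^\infty(M)$,
\begin{align} \label{Jvar}
\frac{d}{d\epsilon}\Big|_{\epsilon=0} J[u + \epsilon \phi] = \int_M \phi \big( 1 - \gs_2(A_u) \big)\, dV.
\end{align}
If $u$ is admissible, then
\begin{align}
J[u] &\geq \frac18 \int_M \brs{\N u}^4 dV, \label{Jlower} \\
\int_M u \big( 1 - \gs_2(A_u) \big)\, dV &\geq \frac12 \int_M T_1(A)(\N u, \N u)\, dV. \label{Ilower}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{variation} and the symmetry of $B_{su}$, the left side of \eqref{Jvar} is
\begin{align*}
\int_0^1 \Big[ \int_M \phi \big( 1 - \gs_2(A_{su}) \big)\, dV + s B_{su}(\phi,u) \Big] ds
= \int_0^1 \frac{d}{ds} \Big[ s \int_M \phi \big( 1 - \gs_2(A_{su}) \big)\, dV \Big] ds,
\end{align*}
which equals the right side. Next, the function $s \mapsto \int_M u (1 - \gs_2(A_{su}))\, dV$ vanishes at $s=0$ and has derivative $B_{su}(u,u)$. Hence
\begin{align} \label{IJ}
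\int_M u \big( 1 - \gs_2(A_u) \big)\, dV = \int_0^1 B_{su}(u,u)\, ds, \qquad J[u] = \int_0^1 (1-s) B_{su}(u,u)\, ds.
\end{align}
By \eqref{Au},
\begin{align*}
A_{su} = (1-s) A + s A_u + s(1-s) \big( \tfrac12 \brs{\N u}^2 g - du \otimes du \big).
\end{align*}
Applying the linear map $T_1$ and evaluating on $\N u$, we find
\begin{align*}
T_{su}(\N u, \N u) = (1-s) T_1(A)(\N u, \N u) + s T_u(\N u, \N u) + \tfrac32 s(1-s) \brs{\N u}^4.
\end{align*}
If $u$ is admissible and $0 \leq s \leq 1$, all three terms are nonnegative. Keeping only the third in \eqref{IJ} gives \eqref{Jlower}, and keeping only the first gives \eqref{Ilower}.
\end{proof}

\begin{prop} \label{monotone}
Along any branch, $J[u_t]$ is nondecreasing in $t$.
\end{prop}

\begin{proof}
Write $u = u_t$. Differentiating \eqref{volume} and $(\star_t)$ in $t$ gives
\begin{align*}
\int_M \dot u\, dV_u = 0, \qquad 1 - e^{-4u} = - e^{-4u}(L_u + 4t) \dot u.
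\end{align*}
In particular $\dot u$ is smooth. By $(\star_t)$ we have $1 - \gs_2(A_u) = t(1 - e^{-4u})$, so \eqref{Jvar} and Lemma \ref{stable} yield
\begin{equation*}
\frac{d}{dt} J[u_t] = t \int_M \dot u\, (1 - e^{-4u})\, dV = t \Big[ B_u(\dot u, \dot u) - 4t \int_M \dot u^2\, dV_u \Big] \geq 0. \qedhere
\end{equation*}
\end{proof}

\section{Estimates along the path} \label{estsec}

In this section we show that an upper bound for $J$ controls an admissible solution of $(\star_t)$, uniformly in $t$, and we use this to construct the path. The constants $C$, and those implicit in $O(\cdot)$, depend only on $(M,g)$.

\subsection{\texorpdfstring{$C^1$ and $C^2$}{C1 and C2} estimates}

The following is a global version of the local estimates of Guan--Wang \cite{GW}. We use the test function of S.~Chen \cite{Chen}, which handles first and second derivatives together.

\begin{prop} \label{C2est}
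Let $u$ be an admissible solution of $(\star_t)$, $0 < t \leq 1$, and let $N = \max_M \brs{u}$. Then
\begin{align*}
\brs{\N u}^2 + \brs{\N^2 u} \leq C e^{2N}.
\end{align*}
\end{prop}

\begin{proof}
Write $W = A_u$, $T = T_u$, and $P = \gD u + \brs{\N u}^2$. Since $\gs_1(W) = \gs_1(A) + \gD u - \brs{\N u}^2$ is positive,
\begin{align} \label{gradbyhess}
\brs{\N u}^2 \leq C \big( 1 + \brs{\N^2 u} \big).
\end{align}
Let
\begin{align*}
D\phi = \N^2 \phi + du \otimes d\phi + d\phi \otimes du - \IP{\N u, \N \phi} g
\end{align*}
be the linearization of \eqref{Au}. We differentiate \eqref{Au} and commute derivatives, using \eqref{gradbyhess} to bound the curvature terms. With $(\N^2 u)^2_{ij} = \N_i \N^k u\, \N_j \N_k u$, the result is
\begin{align*}
2 \N_{\N u} W &= D\big(\brs{\N u}^2\big) - 2 (\N^2 u)^2 + O\big( 1 + \brs{\N^2 u} \big), \\
\gD W &= D(\gD u) + 2 (\N^2 u)^2 - \brs{\N^2 u}^2 g + O\big( 1 + \brs{\N^2 u} \big).
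\end{align*}
At a maximum point $x_0$ of $P$ we have $DP = \N^2 P \leq 0$. Put $q = \brs{\N^2 u}(x_0)$. Adding the two identities and pairing with $T > 0$, we obtain at $x_0$
\begin{align} \label{upper}
\IP{T, \gD W + 2 \N_{\N u} W} \leq \big( - q^2 + C(1+q) \big) \tr T.
\end{align}

On the other hand, $(\star_t)$ says that $\log \gs_2(W) = h(u)$, where $h(s) = \log(te^{-4s} + 1 - t)$ satisfies $\brs{h'} \leq 4$ and $h'' \geq 0$. By the concavity of $\log \gs_2$ and \eqref{gradbyhess}, at $x_0$ we have
\begin{align} \label{lower}
\begin{split}
\gs_2(W)^{-1} \IP{T, \gD W + 2 \N_{\N u} W} &\geq \gD \big(h(u)\big) + 2 \IP{\N u, \N \big(h(u)\big)} \\
&\geq h'(u) \big( \gD u + 2 \brs{\N u}^2 \big) \geq - C(1+q).
\end{split}
\end{align}
Now $\tr T = 3 \gs_1(W) \geq \gs_2(W)^{1/2}$ and $\gs_2(W) \leq e^{4N}$. Thus \eqref{upper} and \eqref{lower} give $q^2 \leq C e^{2N}(1+q)$, and so $q \leq C e^{2N}$. By \eqref{gradbyhess}, $\max_M P \leq C e^{2N}$. Finally, at every point of $M$,
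\begin{align*}
\brs{W} + 2 \brs{\N u}^2 \leq \gs_1(W) + 2 \brs{\N u}^2 = P + \gs_1(A) \leq C e^{2N},
\end{align*}
and the bound for $\N^2 u$ follows from \eqref{Au}.
\end{proof}

\subsection{\texorpdfstring{$C^0$}{C0} estimate}

In four dimensions the $L^4$ norm of $\N u$ fails to control the oscillation of $u$ only by a power of $\log \max \brs{\N u}$, as in the inequality of Brezis--Wainger \cite{BW}. Because this power is less than one, Proposition \ref{C2est} is enough to close the estimate.

\begin{prop} \label{C0est}
Let $u$ be an admissible solution of $(\star_t)$, $0 < t \leq 1$. Then
\begin{align*}
\max_M \brs{u} \leq C \big( 1 + J[u] \big).
\end{align*}
\end{prop}

\begin{proof}
Let $N = \max_M \brs{u}$, and let $\bar u$ be the average of $u$. By \eqref{volume} the function $u$ vanishes somewhere, so $N \leq 2 \max_M \brs{u - \bar u}$. The Green's function of $\gD$ satisfies $\brs{\N_y G(x,y)} \leq C d(x,y)^{-3}$ (see \cite[Theorem 4.13]{Aubin}), and hence
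\begin{align*}
\brs{u(x) - \bar u} \leq C \int_M \frac{\brs{\N u}(y)}{d(x,y)^3}\, dV(y).
\end{align*}
Split the integral at $d(x,y) = e^{-N}$. By Proposition \ref{C2est}, the inner part is at most $C e^{-N} \max_M \brs{\N u} \leq C$. By H\"older's inequality and \eqref{Jlower}, the outer part is at most
\begin{align*}
\Big( \int_M \brs{\N u}^4 dV \Big)^{1/4} \Big( \int_{\{d(x,y) \geq e^{-N}\}} \frac{dV(y)}{d(x,y)^4} \Big)^{3/4} \leq C J[u]^{1/4} (1+N)^{3/4}.
\end{align*}
Therefore $1 + N \leq C \big( 1 + J[u]^{1/4} \big) (1+N)^{3/4}$, which gives the claim.
\end{proof}

\subsection{Existence of the path}

\begin{thm} \label{paththm}
Every regular solution $u_1$ of $(\star_1)$ lies on a branch $u_t$ over $(0,1]$, and $\max_M \brs{u_t}$ is bounded independently of $t$.
\end{thm}

\begin{proof}
By Proposition \ref{open} there is a maximal branch through $u_1$, and it is defined over an interval $(\tau,1]$ with $0 \leq \tau < 1$. Proposition \ref{monotone} gives $J[u_t] \leq J[u_1]$, so by Propositions \ref{C0est} and \ref{C2est} the functions $u_t$ are uniformly bounded in $C^2$. By $(\star_t)$, $\gs_2(A_{u_t})$ then has a uniform positive lower bound, and $A_{u_t}$ stays in a compact convex subset of $\gG_2^+$. On such a set the equation
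\begin{align*}
\gs_2(A_u)^{1/2} = (t e^{-4u} + 1 - t)^{1/2}
\end{align*}
is uniformly elliptic and concave in $\N^2 u$. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} therefore bound $u_t$ uniformly in $C^3$.

Suppose that $\tau > 0$. Along some sequence $t_j \downarrow \tau$, the functions $u_{t_j}$ converge in $C^{2,\alpha}$ to an admissible solution $v$ of $(\star_\tau)$, which is regular since $0 < \tau < 1$. The local branch through $(\tau,v)$ given by Proposition \ref{open} contains $(t_j,u_{t_j})$ for large $j$. It therefore agrees with $u_t$ where both are defined, and extends it past $\tau$. This contradicts maximality, so $\tau = 0$.
\end{proof}

\section{Uniqueness of solutions} \label{uniquesec}

It remains to identify the path for small $t$.

\begin{lemma} \label{trivial}
Assume \eqref{standing}. If $u_1$ is an admissible solution of $(\star_1)$ and $g_{u_1}$ is not round, then $u_1 \equiv 0$.
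\end{lemma}

\begin{proof}
Let $u_t$ be the branch given by Theorem \ref{paththm}, and let $N$ be a uniform bound for $\brs{u_t}$. Write $u = u_t$, with average $\bar u$. Since $T_1(A) > 0$, inequality \eqref{Ilower} and the usual Poincar\'e inequality give a constant $c = c(g) > 0$ such that
\begin{align*}
c \int_M (u - \bar u)^2\, dV &\leq \int_M u \big( 1 - \gs_2(A_u) \big)\, dV = t \int_M u\, (1 - e^{-4u})\, dV \\
&= t \int_M (u - \bar u)(e^{-4\bar u} - e^{-4u})\, dV \leq 4t e^{4N} \int_M (u - \bar u)^2\, dV.
\end{align*}
In passing to the second line we used \eqref{volume} and $\int_M (u - \bar u)\, dV = 0$. It follows that for small $t$ the function $u_t$ is constant, and hence zero by \eqref{volume}. But $t \mapsto 0$ is also a branch over $(0,1)$. By Proposition \ref{open}, $u_t \equiv 0$ for all $0 < t < 1$, and letting $t \to 1$ gives $u_1 \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
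We first check that every solution of \eqref{yamabe} is admissible. Choose the background metric $g$ in $\mathcal C^+$, and let $g_u$ be a solution. By Lemma \ref{variation}, $\int_M \gs_2(A_u)\, dV = \int_M \gs_2(A)\, dV > 0$, so the constant in \eqref{yamabe} is positive. Hence $\gs_1(A_u)^2 \geq 2\gs_2(A_u) > 0$ everywhere. At a minimum of $u$ we have $\gs_1(A_u) \geq \gs_1(A) > 0$, and since $M$ is connected, $\gs_1(A_u) > 0$ everywhere. Thus every solution is admissible, and can be scaled to have $\gs_2 \equiv 1$.

Now let $g'$ and $g''$ be two solutions in $[g]$, scaled in this way. Lemma \ref{trivial}, applied with background metric $g'$, shows that
\begin{align*}
\text{either } g'' \text{ is round, or } g'' = g'.
\end{align*}
If $[g]$ contains no round metric, there is therefore at most one solution up to scaling, and there is one by \cite{CGY}. This proves (1). If $[g]$ contains a round metric, we take it, suitably scaled, as $g'$. Then $g''$ is round in both cases, which proves (2).
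\end{proof}

\end{document}
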